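\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{rem}{section}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\allowdisplaybreaks[4]

\begin{document}

\title[Partition Congruences on Prime Power Progressions]
{Congruences for the Partition Function on Prime Power Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n)$ be the number of partitions of $n$. Ramanujan's congruences modulo $5$, $7$ and $11$ extend to all powers of these primes. Ahlgren and Boylan (2003) proved that no other prime $\ell$ admits a congruence $p(\ell n+B)\equiv 0 \pmod{\ell}$. We prove that no other prime admits a congruence $p(\ell^k n+B)\equiv 0 \pmod{\ell}$ for any $k$. More generally, every congruence $p(An+B)\equiv 0\pmod{\ell}$ remains true when the power of $\ell$ in $A$ is lowered to the first. We also show that the sequences $p((\ell^kn+1)/24)$ modulo $\ell$ are purely periodic in $k\ge 1$. The key step is to prove that, for every prime $\ell\ge 13$, all the newforms of weight $\ell-3$ and level $6$ attached to $p(n)$ are ordinary at $\ell$.
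\end{abstract}

\maketitle

\section{Introduction and Main Results}

For an integer $n\ge 0$, let $p(n)$ count the ways of writing $n$ as an unordered sum of positive integers. We set $p(x)=0$ when $x$ is not a non-negative integer. Euler's generating function is
\begin{align}
\sum_{n=0}^{\infty}p(n)q^n=\frac{1}{(q;q)_\infty},\qquad (q;q)_\infty:=\prod_{n=1}^{\infty}(1-q^n).
\end{align}
The arithmetic study of $p(n)$ begins with Ramanujan's congruences \cite{Ramanujan1919,Ramanujan1921}
\begin{align}\label{Ram}
p(\ell n+\beta)\equiv 0 \pmod{\ell},\qquad (\ell,\beta)\in\{(5,4),(7,5),(11,6)\}.
\end{align}
Each of them is the first member of an infinite family. Let $\delta_{\ell,k}$ be the least positive solution of $24\delta\equiv 1 \pmod{\ell^k}$. Watson \cite{Watson} and Atkin \cite{Atkin1967} proved the following corrected form of a conjecture of Ramanujan: for $k\ge 1$ and $n\ge 0$,
\begin{align}
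p(5^kn+\delta_{5,k})&\equiv 0 \pmod{5^k}, \label{fam5}\\
p(7^kn+\delta_{7,k})&\equiv 0 \pmod{7^{\lfloor k/2\rfloor+1}}, \label{fam7}\\
p(11^kn+\delta_{11,k})&\equiv 0 \pmod{11^k}. \label{fam11}
\end{align}

Other primes do have congruences if further primes are allowed to divide the modulus of the progression. An example is Atkin's congruence (see \cite{Atkin1968,Ono})
\begin{align}\label{Atkin13}
p(11^3\cdot 13n+237)\equiv 0\pmod{13},
\end{align}
and Ono \cite{Ono} showed that congruences $p(An+B)\equiv 0 \pmod{\ell}$ exist for every prime $\ell\ge 5$. In the opposite direction, Radu \cite{Radu2012,Radu2013} proved that for a prime $\ell$ and $0\le B<A$,
\begin{align}\label{Radu}
p(An+B)\equiv 0 \!\!\pmod{\ell}\ \text{ for all } n\ge 0 \quad\Longrightarrow\quad \ell\ge 5 \ \text{ and }\ \ell\mid A.
\end{align}
Ramanujan believed that no prime other than $5$, $7$ and $11$ has properties as simple as his. For progressions of prime modulus this was confirmed by Ahlgren and Boylan \cite{AB}, who built on work of Kiming and Olsson \cite{KO}. Their theorem states that \eqref{Ram} lists all the congruences $p(\ell n+\beta)\equiv 0\pmod{\ell}$ with $\ell$ prime and $0\le\beta<\ell$.

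This leaves open whether a fourth prime can have a family like \eqref{fam5}--\eqref{fam11} which merely starts at some $k>1$. Such a delayed start does occur for other counting functions. For instance, let $\mathcal{D}_2^0(n)$ be the number of $2$-marked odd Durfee symbols of $n$. Andrews \cite{Andrews} conjectured and Wang \cite{Wang} proved that
\begin{align}\label{Wang}
\mathcal{D}_2^0(8n+4)\equiv \mathcal{D}_2^0(8n+6)\equiv 0\pmod{2}.
\end{align}
These congruences are not visible on the progression $2n$, because $\mathcal{D}_2^0(2)=1$.

For $p(n)$ the question concerns the sequences
\begin{align}\label{seq}
\left(p\Big(\frac{\ell^kn+1}{24}\Big)\right)_{n\ge 1},\qquad k=1,2,3,\dots.
\end{align}
Ono \cite{Ono} showed that modulo $\ell$ they are eventually periodic in $k$. Folsom, Kent and Ono \cite{FKO} proved that modulo any power of $\ell$ they eventually lie in a module of bounded rank, and Boylan and Webb \cite{BW} studied how soon this happens. For a given $\ell$ one can decide by a finite computation whether \eqref{seq} eventually vanishes modulo $\ell$. We know of no earlier result which decides this for all primes.

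Our first theorem shows that there is no fourth prime.

\begin{theorem}\label{thm-primepower}
Let $A$ be a prime power or, more generally, a positive integer with at most one prime factor greater than $3$. Let $0\le B<A$ and $m\ge 2$. If
\begin{align*}
p(An+B)\equiv 0\pmod{m}
\end{align*}
for all $n\ge 0$, then $m$ is a power of a prime $\ell\in\{5,7,11\}$, $\ell\mid A$ and $24B\equiv 1\pmod{\ell}$.
\end{theorem}

Thus the progression $An+B$ lies inside one of the three progressions in \eqref{Ram}. By \eqref{Atkin13}, the hypothesis on $A$ cannot be relaxed to allow two prime factors greater than $3$.

Theorem \ref{thm-primepower} is a consequence of the following result on arbitrary progressions. It says that the phenomenon in \eqref{Wang} never occurs for $p(n)$.

\begin{theorem}\label{thm-descent}
Let $\ell$ be a prime and $A=\ell^kA'$, where $k\ge 1$ and $\ell\nmid A'$. Let $0\le B<A$. If $p(An+B)\equiv 0\pmod{\ell}$ for all $n\ge 0$, then
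\begin{align*}
p(n)\equiv 0\pmod{\ell}\quad\text{for all } n\equiv B \pmod{\ell A'}.
\end{align*}
\end{theorem}

The main ingredient is that Ono's cycles have no preperiod.

\begin{theorem}\label{thm-period}
For every prime $\ell\ge 5$ there is an integer $T\ge 1$ such that
\begin{align}\label{period}
p\Big(\frac{\ell^{k+T}n+1}{24}\Big)\equiv p\Big(\frac{\ell^{k}n+1}{24}\Big)\pmod{\ell}
\end{align}
for all $k\ge 1$ and $n\ge 1$. If $\ell\ge 13$, then none of the sequences \eqref{seq} vanishes identically modulo $\ell$.
\end{theorem}

In particular, the limiting modules of Folsom, Kent and Ono are nonzero for every $\ell\ge 13$. We deduce Theorem \ref{thm-period} from a property of newforms.

\begin{theorem}\label{thm-ordinary}
Let $\ell\ge 13$ be a prime. Let $F=\sum_{n\ge 1}c(n)q^n$ be a normalized newform of weight $\ell-3$ on $\Gamma_0(6)$ whose Atkin--Lehner eigenvalues at $2$ and $3$ are $-\leg{2}{\ell}$ and $-\leg{3}{\ell}$, respectively. Then $c(\ell)$ is not divisible by any prime ideal above $\ell$.
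\end{theorem}

\begin{rem}
The newforms in Theorem \ref{thm-ordinary} are tied to $p(n)$ by a theorem of Yang \cite{Yang}, and Ahlgren, Allen and Tang \cite{AAT} used their Galois representations to construct congruences like \eqref{Atkin13}. Theta cycles are due to Tate and Jochnowitz \cite{Jochnowitz}. They were applied to $p(n)$ in \cite{KO,AB}, and it is well known that they relate a non-ordinary form of weight $k$ to a form of weight $\ell+3-k$ (see \cite[Sec.~3]{Edixhoven}). Our contribution is to apply this to the Shimura lifts of the partition generating functions. The resulting form of weight $6$ turns out to have Atkin--Lehner signs which do not depend on $\ell$, and no form with these signs exists.
\end{rem}

\begin{rem}
Theorem \ref{thm-descent} concerns the first power of $\ell$ only. It is false modulo $\ell^2$, as $p(25n+24)\equiv 0\pmod{25}$ and $p(4)=5$. We do not determine the exact power $m$ in Theorem \ref{thm-primepower}. Nor do we classify the possible values of $A'$ in Theorem \ref{thm-descent}; for that problem see \cite{ABR}.
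\end{rem}

Section \ref{sec-pre} recalls the facts on modular forms that we need. In Section \ref{sec-ord} we prove Theorem \ref{thm-ordinary} and study the generating functions of \eqref{seq} modulo $\ell$. The remaining theorems are proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

Let $q=e^{2\pi i\tau}$, $\eta(\tau)=q^{1/24}(q;q)_\infty$ and $\Delta=\eta^{24}$. We write
\begin{align}\label{f-defn}
\frac{1}{\eta(24\tau)}=\sum_{N}a(N)q^N,\qquad a(N)=p\Big(\frac{N+1}{24}\Big).
\end{align}
For a fixed prime $\ell$ we use the operators
\begin{align*}
\Big(\sum b(n)q^n\Big)\Big|U:=\sum b(\ell n)q^n,\qquad \theta\Big(\sum b(n)q^n\Big):=\sum nb(n)q^n.
\end{align*}
Note that $(G(q)H(q^\ell))|U=(G|U)(q)\,H(q)$, and that $\theta^\ell\equiv\theta\pmod{\ell}$.

Let $\ell\ge 5$, and let $L$ be prime to $\ell$ with $L=1$ or $L\ge 5$. We denote by $\widetilde M_k(L)$ and $\widetilde S_k(L)$ the spaces of modular forms and cusp forms of weight $k$ on $\Gamma_1(L)$ over $\overline{\F}_\ell$, and we identify forms with their $q$-expansions. For $k\ge 2$ these spaces are spanned by the reductions of the corresponding classical forms with integer coefficients. The filtration $w(G)$ of a nonzero form $G$ is the least $k$ such that $G\in\widetilde M_k(L)$, and $w(0)=-\infty$.

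\begin{lemma}\label{lem-filt}
(Cf.\ \cite{Serre}, \cite{Katz}, \cite[Sec.~4]{Gross}.) Let $G\in \widetilde M_k(L)$ be nonzero.
\begin{enumerate}[$(1)$]
\item We have $0\le w(G)\le k$ and $w(G)\equiv k\pmod{\ell-1}$. If $G$ is a cusp form, then $w(G)>0$ and $G\in\widetilde S_{w(G)}(L)$.
\item We have $\theta G\in\widetilde S_{k+\ell+1}(L)$ and $w(\theta G)\le w(G)+\ell+1$, with equality if and only if $\ell\nmid w(G)$.
\item We have $w(G^\ell)=\ell w(G)$. If $k\ge 2$, then $G|U\in\widetilde M_k(L)$.
\end{enumerate}
\end{lemma}

Two consequences will be used repeatedly. First, if $w(G)\equiv t\pmod{\ell}$ with $1\le t\le \ell-1$, then part (2) gives
\begin{align}\label{rise}
w(\theta^iG)=w(G)+i(\ell+1),\qquad 0\le i\le \ell-t.
\end{align}
Second, if $k\ge 2$ and $G$ has coefficients in $\F_\ell$, then $(G|U)^\ell=G-\theta^{\ell-1}G$ lies in $\widetilde M_{k+\ell^2-1}(L)$. By part (3),
\begin{align}\label{U-bound}
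w(G|U)\le \ell+\frac{k-1}{\ell}.
\end{align}

Next, let $0<r<24$ be prime to $6$ and let $s\ge 0$ be even. Put
\begin{align*}
\mathcal{S}_{r,s}:=\{\eta(24\tau)^rF(24\tau): F\in M_s(\mathrm{SL}_2(\Z))\}.
\end{align*}
This is a space of cusp forms on $\Gamma_0(576)$ with character $\leg{12}{\cdot}$ and weight $\lambda+\frac12$, where $2\lambda=r+2s-1$. For a prime $Q\ge 5$, the Hecke operator $T(Q^2)$ sends $\sum b(n)q^n$ to
\begin{align}\label{Hecke}
\sum_n\left(b(Q^2n)+\leg{(-1)^\lambda 12n}{Q}Q^{\lambda-1}b(n)+Q^{2\lambda-1}b(n/Q^2)\right)q^n.
\end{align}
Let $S_k^{\mathrm{new}}(6,\varepsilon_2,\varepsilon_3)$ be the span of the newforms of weight $k$ on $\Gamma_0(6)$ with Atkin--Lehner eigenvalues $\varepsilon_2$ and $\varepsilon_3$. By \cite{AL}, such a newform $\sum c(n)q^n$ satisfies
\begin{align}\label{AL}
c(2)=-\varepsilon_2 2^{k/2-1},\qquad c(3)=-\varepsilon_3 3^{k/2-1},\qquad c(4)=c(2)^2.
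\end{align}

\begin{lemma}\label{lem-Yang}
(Yang \cite[Theorem 1]{Yang}.) The space $\mathcal{S}_{r,s}$ is stable under $T(Q^2)$ for all primes $Q\ge 5$, and there is an isomorphism of Hecke modules
\begin{align*}
\mathcal{S}_{r,s}\cong S_{r+2s-1}^{\mathrm{new}}\left(6,-\leg{8}{r},-\leg{12}{r}\right)\otimes\leg{12}{\cdot}.
\end{align*}
In particular, the eigenvalues of $T(Q^2)$ on $\mathcal{S}_{r,s}$ are the numbers $\leg{12}{Q}c(Q)$, where $\sum c(n)q^n$ runs over the newforms in $S_{r+2s-1}^{\mathrm{new}}\left(6,-\leg{8}{r},-\leg{12}{r}\right)$.
\end{lemma}

The next lemma is due to Radu \cite{Radu2012,Radu2013}. We include a short proof.

\begin{lemma}\label{lem-square}
Let $\ell$ be a prime, $m$ a positive multiple of $24$, and $c$ an integer. If $a(N)\equiv 0\pmod{\ell}$ for all $N\equiv c\pmod{m}$, then the same holds for all $N\equiv cd^2\pmod{m}$ whenever $\gcd(d,m)=1$.
\end{lemma}

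\begin{proof}
Take an odd integer $t>m$. The eta quotient $\Phi=\eta(24m\tau)^t/\eta(24\tau)$ is a cusp form of weight $(t-1)/2$ on $\Gamma_0(576m)$ with a real character $\chi$. Since $\eta(24m\tau)^t$ is a series in $q^m$, we have
\begin{align}\label{Phi-c}
\Phi_c:=\frac1m\sum_{b \bmod m}e^{-2\pi i bc/m}\,\Phi\Big(\tau+\frac bm\Big)=\eta(24m\tau)^t\sum_{N\equiv c\ (\mathrm{mod}\ m)}a(N)q^N.
\end{align}
Let $\gamma\in\Gamma_0(576m^3)$ have lower right entry $d$. A direct multiplication shows that
\begin{align*}
\begin{pmatrix}1&b/m\\0&1\end{pmatrix}\gamma=\gamma'\begin{pmatrix}1&bd^2/m\\0&1\end{pmatrix},
\end{align*}
where $\gamma'\in\Gamma_0(576m)$ has lower right entry congruent to $d$ modulo $576m$. Hence $\Phi_c|\gamma=\chi(d)\Phi_{c'}$, where $c'd^2\equiv c\pmod{m}$. In other words, $\Phi_c$ is a cusp form on $\Gamma_1(576m^3)$ and $\langle d\rangle\Phi_c=\pm\Phi_{c'}$.

The diamond operators $\langle d\rangle$ preserve the forms on $\Gamma_1(576m^3)$ with integer coefficients \cite[Sec.~12.3]{DI}. By hypothesis $\Phi_c/\ell$ is such a form, so $\Phi_{c'}\equiv 0\pmod{\ell}$. The lemma now follows from \eqref{Phi-c}, since $d$ may lie in any invertible class modulo $m$.
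\end{proof}

\section{Ordinary Newforms and the Operator $U$}\label{sec-ord}

Throughout this section $\ell\ge 13$ is a prime. We begin with a relation in weight $6$.

\begin{lemma}\label{lem-wt6}
Every form $\sum_{n\ge 1}b(n)q^n\in\widetilde S_6(6)$ satisfies
\begin{align}\label{wt6}
b(4)=4b(1)-6b(2)-4b(3).
\end{align}
\end{lemma}

\begin{proof}
It is enough to prove \eqref{wt6} for the classical space $S_6(\Gamma_1(6))=S_6(\Gamma_0(6))$, which has dimension $3$. Let $E_2$ be the normalized Eisenstein series of weight $2$. This space contains the linearly independent forms
\begin{align*}
\eta(\tau)^6\eta(3\tau)^6&=q-6q^2+9q^3+4q^4+\cdots,\\
\eta(2\tau)^6\eta(6\tau)^6&=q^2-6q^4+\cdots,\\
\big(2E_2(6\tau)-E_2(3\tau)\big)\prod_{d\mid 6}\eta(d\tau)^2&=q-2q^2-3q^3+28q^4+\cdots,
\end{align*}
and each of them satisfies \eqref{wt6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ordinary}]
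Suppose that $c(\ell)$ is divisible by a prime ideal above $\ell$. We reduce modulo this ideal and regard $F$ as a nonzero element of $\widetilde S_{\ell-3}(6)$. The Hecke operator $T(\ell)$ reduces to $U$, so $F|U=0$. Therefore
\begin{align}\label{closed}
\theta^{\ell-1}F=F,
\end{align}
and in particular $\theta^iF\ne 0$ for all $i\ge 0$.

By Lemma \ref{lem-filt} (1) we have $w(F)=\ell-3$, and \eqref{rise} gives $w(\theta^3F)=4\ell$. Hence Lemma \ref{lem-filt} yields
\begin{align*}
w(\theta^4F)=5\ell+1-j(\ell-1)=6+(5-j)(\ell-1)
\end{align*}
for some integer $j\ge 1$. Since the filtration is non-negative, $j\le 5$.

Assume that $j\le 4$. Then $w(\theta^4F)\equiv j+1\pmod{\ell}$ with $2\le j+1\le 5$. So we may apply \eqref{rise} to $\theta^4F$ with $i=\ell-5$, and we get
\begin{align*}
w(\theta^{\ell-1}F)=w(\theta^4F)+(\ell-5)(\ell+1)>\ell-3.
\end{align*}
This contradicts \eqref{closed}. Thus $j=5$, and $\theta^4F\in\widetilde S_6(6)$.

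We now compute its first coefficients. For $Q\in\{2,3\}$, \eqref{AL} and Euler's criterion give
\begin{align*}
c(Q)=\leg{Q}{\ell}Q^{(\ell-5)/2}\equiv Q^{\ell-3}\equiv Q^{-2}\pmod{\ell}.
\end{align*}
Also $c(4)=c(2)^2\equiv 4^{-2}\pmod{\ell}$. It follows that
\begin{align}\label{companion}
\theta^4F=q+4q^2+9q^3+16q^4+\cdots.
\end{align}
By Lemma \ref{lem-wt6} we must have $16\equiv 4-24-36\pmod{\ell}$, that is, $\ell\mid 72$. This is impossible.
\end{proof}

\begin{rem}
The only newform of weight $6$ on $\Gamma_0(6)$ is $q+4q^2-9q^3+16q^4+\cdots$. It differs from \eqref{companion} in the sign of the coefficient of $q^3$. This sign is the reason that Theorem \ref{thm-ordinary} has no exceptional primes.
\end{rem}

We turn to the generating functions of \eqref{seq}. For $v\ge 1$ let
\begin{align}
g_v:=\frac{1}{\eta(24\tau)}\Big|U^v=\sum_{N\ge 1}a(\ell^vN)q^N.
\end{align}
From now on $r$ and $s$ are determined by
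\begin{align}\label{rs}
r\equiv-\ell\pmod{24},\qquad 0<r<24,\qquad s=\frac{\ell-2-r}{2}.
\end{align}
Then $s=\ell-1-(\ell+r)/2$ is even. It equals $0,4,6,10$ for $\ell=13,17,19,23$, and it is positive for $\ell>25$. The forms in $\mathcal{S}_{r,s}$ have weight $(\ell-2)/2$. Let $\Lambda$ be the lattice of forms in $\mathcal{S}_{r,s}$ with integer coefficients. It spans $\mathcal{S}_{r,s}$.

The following lemma is known (see \cite{AB,Chua}).

\begin{lemma}\label{lem-g1}
The series $g_1$ is congruent modulo $\ell$ to an element of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\delta=(\ell^2-1)/24$. From $\Delta^\delta\equiv(q^\ell;q^\ell)_\infty^\ell\sum_np(n)q^{n+\delta}\pmod{\ell}$ we obtain
\begin{align*}
\Delta^\delta|U\equiv(q;q)_\infty^\ell\sum_np(\ell n-\delta)q^n\pmod{\ell}.
\end{align*}
Since $24(\ell n-\delta)-1=\ell(24n-\ell)$, this says that
\begin{align}\label{g1-Delta}
(\Delta^\delta|U)(24\tau)\equiv\eta(24\tau)^\ell g_1\pmod{\ell}.
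\end{align}
The weight $(\ell^2-1)/2$ of $\Delta^\delta$ is divisible by $\ell-1$, and \eqref{U-bound} gives $w(\Delta^\delta|U)<3\ell/2$. Hence the reduction of $\Delta^\delta|U$ lies in $\widetilde M_{\ell-1}(1)$. It vanishes at infinity to order at least $e:=\lceil\delta/\ell\rceil=(\ell+r)/24$. It is therefore the reduction of $\Delta^eF$, where $F$ is a form on $\mathrm{SL}_2(\Z)$ with integer coefficients and weight $\ell-1-12e=s$. Now \eqref{g1-Delta} gives $g_1\equiv\eta(24\tau)^rF(24\tau)\pmod{\ell}$.
\end{proof}

\begin{theorem}\label{thm-U}
For every odd $v\ge 1$, the series $g_v$ is congruent modulo $\ell$ to an element of $\Lambda$. Moreover, there is an integer $T\ge 1$ such that
\begin{align}\label{a-period}
a(\ell^TN)\equiv a(N)\pmod{\ell}\qquad\text{whenever }\ell\mid N.
\end{align}
\end{theorem}

\begin{proof}
Here $\lambda=(\ell-3)/2\ge 5$. By Lemma \ref{lem-Yang} and \eqref{Hecke}, the operator $T(\ell^2)$ preserves $\Lambda$ and is congruent to $U^2$ modulo $\ell$. Choose $g\in\Lambda$ with $g\equiv g_1\pmod{\ell}$, as in Lemma \ref{lem-g1}. Then
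\begin{align}\label{iterate}
g_{2i+1}\equiv g|T(\ell^2)^i\pmod{\ell},\qquad i\ge 0,
\end{align}
which proves the first assertion.

The characters $\leg{8}{\cdot}$ and $\leg{12}{\cdot}$ are even and periodic modulo $24$. So \eqref{rs} gives
\begin{align*}
\leg{8}{r}=\leg{2}{\ell},\qquad \leg{12}{r}=\leg{3}{\ell},\qquad r+2s-1=\ell-3.
\end{align*}
Thus the newforms in Lemma \ref{lem-Yang} are exactly those in Theorem \ref{thm-ordinary}. Up to sign, the determinant of $T(\ell^2)$ on $\Lambda$ is the product of their coefficients $c(\ell)$. By Theorem \ref{thm-ordinary}, this integer is prime to $\ell$.

Hence $T(\ell^2)$ is an automorphism of the finite group $\Lambda/\ell\Lambda$. If $t$ is its order, then \eqref{iterate} gives $g_{2t+1}\equiv g_1\pmod{\ell}$. This is \eqref{a-period} with $T=2t$.
\end{proof}

To treat progressions on which the power of $\ell$ dividing $24n-1$ is constant, we need one more fact. It says that $g_v$ cannot vanish on just one quadratic class modulo $\ell$, even after restriction to a progression. The argument follows the method of \cite{KO}.

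\begin{lemma}\label{lem-class}
Let $v\ge 1$, $\varepsilon\in\{1,-1\}$ and $c\in\Z$, and let $M$ be a positive integer prime to $\ell$. Suppose that $a(\ell^vN)\equiv 0\pmod{\ell}$ for all $N\equiv c\pmod{M}$ with $\leg{N}{\ell}=\varepsilon$. Then $a(\ell^vN)\equiv 0\pmod{\ell}$ for all $N\equiv c\pmod{M}$.
\end{lemma}

\begin{proof}
Put $L=576M^2$ and
\begin{align*}
h_{v,c}:=\sum_{N\equiv c\ (\mathrm{mod}\ M)}a(\ell^vN)q^N.
\end{align*}
Let $H$ be the reduction of $h_{v,c}\,\eta(24\tau)^\ell$ modulo $\ell$, and assume that $H\neq 0$. Modulo $\ell$, the factor $\eta(24\tau)^\ell$ is a series in $q^\ell$. So the coefficient of $q^N$ in $H$ vanishes whenever $\leg{N}{\ell}=\varepsilon$. By Euler's criterion,
\begin{align}\label{half}
\theta^{(\ell+1)/2}H=-\varepsilon\,\theta H.
\end{align}
We show that the two sides have different filtrations.

Restricting the exponents of a form in $\mathcal{S}_{r,s}$ to a class modulo $M$ gives a cusp form of the same weight on $\Gamma_1(L)$, since it gives a linear combination of the translates by $b/M$, $b\in\Z$. By Theorem \ref{thm-U}, if $u$ is odd, then each $h_{u,c'}$ is therefore congruent to a cusp form of weight $(\ell-2)/2$ on $\Gamma_1(L)$ with integer coefficients.

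(1) Let $v$ be odd. Then $H\in\widetilde S_{\ell-1}(L)$, so $w(H)=\ell-1$ and $w(\theta H)=2\ell$. As $\theta^\ell H=\theta H\ne 0$, we have $\theta^2H\ne 0$. Lemma \ref{lem-filt} gives
\begin{align*}
w(\theta^2H)=3\ell+1-j(\ell-1),\qquad 1\le j\le 3.
\end{align*}
This is congruent to $2$, $3$ or $4$ modulo $\ell$. Applying \eqref{rise} to $\theta^2H$ with $i=(\ell-3)/2$, we find that
\begin{align*}
w(\theta^{(\ell+1)/2}H)\ge\frac{(\ell-3)(\ell+1)}{2}>2\ell=w(\theta H),
\end{align*}
contrary to \eqref{half}.

(2) Let $v$ be even. Since $h_{v,c}=h_{v-1,\ell c}|U$ and $\eta(24\tau)^{\ell^2}\equiv\eta(24\ell\tau)^\ell\pmod{\ell}$, we have
\begin{align*}
H\equiv\Big(h_{v-1,\ell c}\,\eta(24\tau)^{\ell^2}\Big)\Big|U\pmod{\ell}.
\end{align*}
The form in parentheses reduces to an element of $\widetilde S_k(L)$, where $k=(\ell-1)(\ell+2)/2$. By Lemma \ref{lem-filt} and \eqref{U-bound},
\begin{align*}
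w(H)\equiv\frac{\ell-1}{2}\pmod{\ell-1},\qquad 0\le w(H)<\frac{3\ell+1}{2}.
\end{align*}
Hence $w(H)$ is $(\ell-1)/2$ or $3(\ell-1)/2$, and it is congruent to $(\ell-1)/2$ or $(\ell-3)/2$ modulo $\ell$. In both cases \eqref{rise} applies for all $i\le(\ell+1)/2$. It gives $w(\theta^{(\ell+1)/2}H)>w(\theta H)$, again contrary to \eqref{half}.

We conclude that $H=0$, and so $h_{v,c}\equiv 0\pmod{\ell}$.
\end{proof}

\section{Proofs of the Theorems}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-period}]
For $\ell\in\{5,7,11\}$, both sides of \eqref{period} vanish modulo $\ell$ by \eqref{Ram}. For $\ell\ge 13$, \eqref{period} is \eqref{a-period} with $N=\ell^kn$.

Suppose that $\ell\ge 13$ and $g_k\equiv 0\pmod{\ell}$ for some $k\ge 1$. Then $g_v\equiv 0\pmod{\ell}$ for all $v\ge k$, and so $g_1\equiv g_{1+kT}\equiv 0\pmod{\ell}$. This means that $p(\ell n+\delta_{\ell,1})\equiv 0\pmod{\ell}$ for all $n\ge 0$, which contradicts the theorem of Ahlgren and Boylan \cite{AB}.
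\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-descent}]
By \eqref{Radu} we have $\ell\ge 5$. Put $M=24A'$ and $N_0=24B-1$. The hypothesis is that
\begin{align}\label{hyp}
a(N)\equiv 0\pmod{\ell}\qquad\text{for all }N\equiv N_0\pmod{\ell^kM},
\end{align}
and we must prove the same for all $N\equiv N_0\pmod{\ell M}$.

First suppose that $\ell\nmid N_0$, and let $N\equiv N_0\pmod{\ell M}$. By Hensel's lemma and the Chinese remainder theorem, there is an integer $d\equiv 1\pmod{\ell M}$ with $N\equiv N_0d^2\pmod{\ell^kM}$. Lemma \ref{lem-square} gives $a(N)\equiv 0\pmod{\ell}$.

Next suppose that $\ell\mid N_0$. If $\ell\le 11$, the conclusion follows from \eqref{Ram}, so let $\ell\ge 13$. We claim that there is some $v\ge 1$ such that
\begin{align}\label{deep}
a(N)\equiv 0\pmod{\ell}\qquad\text{whenever }N\equiv N_0\pmod{M}\text{ and }\ell^v\mid N.
\end{align}
If $\ell^k\mid N_0$, this is \eqref{hyp} with $v=k$. Otherwise write $N_0=\ell^vc$, where $1\le v<k$ and $\ell\nmid c$. Let $N'\equiv c\pmod{M}$ satisfy $\leg{N'}{\ell}=\leg{c}{\ell}$. There is an integer $d$, prime to $\ell$, with
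\begin{align*}
d\equiv 1\pmod{M},\qquad cd^2\equiv N'\pmod{\ell^k}.
\end{align*}
Then $\ell^vN'\equiv N_0d^2\pmod{\ell^kM}$, and Lemma \ref{lem-square} gives $a(\ell^vN')\equiv 0\pmod{\ell}$. By Lemma \ref{lem-class}, this congruence holds for all $N'\equiv c\pmod{M}$. This proves \eqref{deep}.

Finally, let $T$ be as in Theorem \ref{thm-U}. Choose a multiple $T'\ge v$ of $T$ such that $\ell^{T'}\equiv 1\pmod{M}$. If $N\equiv N_0\pmod{\ell M}$, then $\ell\mid N$, and \eqref{deep} applies to $\ell^{T'}N$. Together with \eqref{a-period} this gives
\begin{align*}
a(N)\equiv a(\ell^{T'}N)\equiv 0\pmod{\ell},
\end{align*}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-primepower}]
By \eqref{Radu}, every prime factor of $m$ is at least $5$ and divides $A$. Hence $m$ is a power of a prime $\ell\ge 5$, and $A=\ell^kA'$, where $k\ge 1$ and $A'$ has no prime factor greater than $3$. Put $N_0=24B-1$. Theorem \ref{thm-descent} gives $a(N)\equiv 0\pmod{\ell}$ for all $N\equiv N_0\pmod{24\ell A'}$.

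Every class modulo $24A'$ which is $1$ modulo $24$ is the square of an invertible class. Since $N_0$ is prime to $6$, every $N\equiv N_0\pmod{24\ell}$ is thus congruent modulo $24\ell A'$ to $N_0d^2$ for some $d\equiv 1\pmod{\ell}$ prime to $6$. By Lemma \ref{lem-square}, we have $p(n)\equiv 0\pmod{\ell}$ for all $n\equiv B\pmod{\ell}$. The theorem of Ahlgren and Boylan \cite{AB} now shows that this is one of the congruences \eqref{Ram}. Therefore $\ell\in\{5,7,11\}$ and $24B\equiv 1\pmod{\ell}$.
\end{proof}

\end{document}
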